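# A short self-contained proof that rectifiable measures have finite Jones function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger and Schul proved that the density-normalized $L^2$ Jones function of a 1-rectifiable measure on $\mathbb R^n$ is finite almost everywhere. Their proof quotes the Analyst's Traveling Salesman Theorem. We give a two-page proof that quotes only the $5r$-covering lemma. Its geometric step is a union bound for one Gaussian vector. Because that step does not depend on the dimension, it also yields a short proof of Schul's inequality for curves in Hilbert space.

## 1. Introduction

Balls are closed, and $n\ge2$. A *curve* is a set $\Gamma=f([0,\ell])$ with $f$ 1-Lipschitz. A Borel measure is *1-rectifiable* if it vanishes outside a countable union of curves. By Lipschitz extension, this agrees with the definition by Lipschitz images of bounded subsets of $\mathbb R$. Put

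$$\beta_2^2(\mu,S)=\inf_{L\text{ a line}}\ \frac1{\mu(S)}\int_S\Big(\frac{\operatorname{dist}(y,L)}{\operatorname{diam}S}\Big)^2d\mu(y),$$

$$\tilde J_2(\mu,x)=\sum_{Q\ni x}\beta_2^2(\mu,3Q)\,\frac{\operatorname{diam}Q}{\mu(Q)}.$$

The sum runs over closed dyadic cubes of side at most 1, $3Q$ is the concentric triple of $Q$, and $0/0=0$.

**Theorem A** (Badger and Schul [BS15, Theorem A]). *If $\mu$ is a locally finite 1-rectifiable Borel measure on $\mathbb R^n$, then $\tilde J_2(\mu,x)<\infty$ for $\mu$-a.e. $x$.*

No doubling, density or absolute continuity assumption is made.

### Previous proofs

The proofs I know are the original one and its extensions in [BS17, §4], [N, §2] and [BLZ, §6]. Each quotes a version of the necessary half of the Traveling Salesman Theorem,

$$\sum_Q\beta_\Gamma(3Q)^2\operatorname{diam}Q\le C_n\mathcal H^1(\Gamma),\tag{TST}$$

where $\beta_\Gamma(S)=\inf_L\sup_{y\in\Gamma\cap S}\operatorname{dist}(y,L)/\operatorname{diam}S$. Each then passes from $\Gamma$ to $\mu$ by splitting the cubes into two classes. In [BS15] this passage also uses an absorption argument, a Whitney decomposition and packing measure.

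Most of the difficulty lies in (TST) itself.

- Jones [J] proved it in the plane by complex analysis.
- Okikiolu [O] proved it in $\mathbb R^n$, with one argument for bent arcs and another for unions of nearly straight arcs.
- Bishop and Peres [BP, Chapter 10] in the plane, and Bishop [Bi] in $\mathbb R^n$, derived it from Crofton's formula. Bishop's argument relies on dimension-dependent estimates (see [K, §1]).
- Schul [S] found the Hilbert space version, using martingales of weights. Gaps in his proof were repaired in long papers of Badger and McCurdy [BM] and of Krandel [K].

### What is new

Section 2 proves Theorem A in full. It does not quote (TST) or any lemma of [BS15]. Beyond basic real analysis, it uses only the following.

> **$5r$-covering lemma** [M, Theorem 2.1]. In $\mathbb R^n$ or a compact metric space, every family of balls of bounded radius has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

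The plan for the curve is due to Bishop and Peres: bound the deviation from a line by the measure of the hyperplanes that hit the curve twice, then count on each hyperplane. The new ingredient is the proof of that bound, Lemma 1. It takes a few lines, has no cases, and has an absolute constant. It also shows that the approximating line can simply be the chord of any arc placed beside the cube.

For the passage to $\mu$ we keep the idea of [BS15], which combines positive lower density with a geometric series in the distance to $\Gamma$. Like Naples [N], we sum this series without Whitney cubes. We also dispense with the two classes of cubes, the absorption argument and packing measure.

Section 3 is not needed for Theorem A. It shows that the same lemma proves the Hilbert space form of (TST). It also gives a Hilbert space form of Theorem A with no doubling assumption.

## 2. Proof of Theorem A

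Fix a curve $\Gamma=f([0,\ell])\subset\mathbb R^n$.

**Arcs.** Let $x\in\Gamma$ and $0<r\le\frac12\operatorname{diam}\Gamma$. Some point of $\Gamma$ is at distance at least $r$ from $x$. Follow $f$ from $x$ towards that point until the distance from $x$ first equals $r$. This gives an arc inside $B(x,r)$ from $x$ to a point $x'$ with $|x-x'|=r$. We call it an *$r$-arc at $x$*.

**Hyperplanes.** Let $m$ be the measure on hyperplanes $H=\{z:u\cdot z=s\}$ given by standard Gaussian measure in $u\in\mathbb R^n$ times Lebesgue measure in $s\in\mathbb R$. It is translation invariant. The sets of hyperplanes that we measure below are closed sets of pairs $(u,s)$.

The hyperplanes that meet an arc $f(I)$ have measure

$$\mathbb E\,\operatorname{length}\big(u\cdot f(I)\big)\le\int_I\mathbb E\,|u\cdot f'(t)|\,dt\le|I|.$$

Cut $[0,\ell]$ into $j$ equal intervals. Let $N_j(H)$ count the corresponding arcs that $H$ meets, and put $N=\liminf_j N_j$. The arcs have diameter at most $\ell/j$. With Fatou's lemma, this gives Crofton's inequality:

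$$\#(\Gamma\cap H)\le N(H),\qquad\int N\,dm\le\ell.\tag{1}$$

### Step 1. Two arcs

**Lemma 1.** *Let $\alpha$ be an $r$-arc from $a$ to $a'$, and let $L$ be the line through $a$ and $a'$. Let $\gamma$ be an $r$-arc from $y$ to $y'$, where $3r\le|y-a|\le Kr$. Then*

$$\frac{\operatorname{dist}(y,L)^2}{r}\le12\pi^2(K+1)^4\;m\{H:\ H\text{ meets both }\alpha\text{ and }\gamma\}.$$

*Proof.* Translate so that $y=0$. Let $\theta\in[0,\pi]$ be the angle between the vectors $a$ and $a'$, and put $\varepsilon=\theta/(6\pi)$.

The projection of $u$ to a plane containing $0,a,a'$ has uniformly distributed direction. So $u\cdot a$ and $u\cdot a'$ have opposite signs with probability $\theta/\pi=6\varepsilon$, a classical fact familiar from hyperplane rounding [GW].

Each $v\in\{a,a',y'\}$ has $|v|\ge r$, so $\mathbb P(|u\cdot v|<\varepsilon r)\le2\varepsilon/\sqrt{2\pi}\le\varepsilon$. Hence, with probability at least $3\varepsilon$, the signs are opposite and $|u\cdot v|\ge\varepsilon r$ for all three $v$.

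For such $u$, the interval $u\cdot\alpha$ contains $[-\varepsilon r,\varepsilon r]$, and the interval $u\cdot\gamma$ contains one half of $[-\varepsilon r,\varepsilon r]$. The hyperplanes that meet both arcs therefore have measure at least

$$3\varepsilon\cdot\varepsilon r=\frac{\theta^2r}{12\pi^2}.$$

Finally, computing the area of the triangle $0aa'$ in two ways gives $r\operatorname{dist}(0,L)=|a||a'|\sin\theta\le(K+1)^2r^2\theta$. ∎

### Step 2. Summing over cubes

It suffices to prove that $\tilde J_2(\mu,\cdot)<\infty$ $\mu$-a.e. on each curve $\Gamma$. By appending a segment, we may assume that $\operatorname{diam}\Gamma\ge32\sqrt n$.

Let $\mathcal Q$ be the family of dyadic cubes of side at most 1 that meet $\Gamma$. For $Q\in\mathcal Q$, choose $x_Q\in\Gamma\cap Q$ and put $r_Q=4\operatorname{diam}Q$.

**Lemma 2.** *There are lines $L_Q$ such that the numbers $h_Q=\max\{\operatorname{dist}(y,L_Q):y\in\Gamma\cap B(x_Q,r_Q)\}$ satisfy*

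$$\sum_{Q\in\mathcal Q}\frac{h_Q^2}{r_Q}\le C_n\ell.$$

*Proof.* Write $x=x_Q$ and $r=r_Q$. Since $4r\le\frac12\operatorname{diam}\Gamma$, there is $a\in\Gamma$ with $|a-x|=4r$. Let $\alpha$ be an $r$-arc at $a$, and let $L_Q$ be the line through its endpoints. Let $y$ attain the maximum $h_Q$, and let $\gamma$ be an $r$-arc at $y$.

Then $3r\le|y-a|\le5r$. The two arcs lie in $B(x,5r)$ and are at least $r$ apart. So every hyperplane that meets both belongs to

$$S_Q=\{H:\ \Gamma\cap H\cap B(x_Q,5r_Q)\text{ contains points }p,q\text{ with }|p-q|\ge r_Q\}.$$

Lemma 1 gives $h_Q^2/r_Q\le C\,m(S_Q)$. By (1), it remains to show that a hyperplane $H$ for which $F=\Gamma\cap H$ is finite belongs to at most $C_n\#F$ of the sets $S_Q$.

Let $r_k=4\sqrt n\,2^{-k}$, which is $r_Q$ for cubes of side $2^{-k}$. Choose sets $F_{-5}\subset F_{-4}\subset\cdots$ so that $F_k$ is a maximal subset of $F$ with mutual distances at least $r_k/2$.

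Suppose that $H\in S_Q$, where $Q$ has side $2^{-k}$. Move $p$ and $q$ by less than $r_k/2$ to points of $F_k$. The two new points are distinct, lie in $B(x_Q,6r_k)$, and are at most $12r_k$ apart. Points of $F_{k-5}$ are at least $16r_k$ apart. So one of the two new points, $w$, lies in $F_k\setminus F_{k-5}$. Charge $Q$ to $w$.

Since the sets $F_k$ increase, a point $w\in F$ lies in $F_k\setminus F_{k-5}$ for at most five values of $k$. For each such $k$, the number of dyadic cubes of side $2^{-k}$ that meet $B(w,6r_k)$ is bounded in terms of $n$. So each point of $F$ is charged at most $C_n$ times. ∎

### Step 3. The measure

For $c>0$, let

$$E_c=\{x\in\Gamma:\ \mu(B(x,t))\ge ct\text{ for all }0<t\le1\}.$$

This set is closed, because $x\mapsto\mu(B(x,t))$ is upper semicontinuous.

By the covering lemma, $\Gamma\setminus E_c$ is covered by balls $B(x_i,t_i)$ with $x_i\in\Gamma$, $t_i\le1$ and $\mu(B(x_i,t_i))<ct_i$, such that the balls $B(x_i,t_i/5)$ are disjoint. Each of the latter contains a $(t_i/5)$-arc, so $\sum t_i/5\le\ell$. Hence

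$$\mu(\Gamma\setminus E_c)\le5c\ell.\tag{2}$$

Since $c$ is arbitrary, it suffices to show that $\tilde J_2(\mu,\cdot)$ is integrable on $E_c$.

Put $d(y)=\operatorname{dist}(y,\Gamma)$. If $Q\in\mathcal Q$ and $y\in3Q$, then

$$d(y)\le|y-x_Q|\le r_Q/2\le2\sqrt n.\tag{3}$$

So a point of $\Gamma$ nearest to $y$ lies in $B(x_Q,r_Q)$, and therefore $\operatorname{dist}(y,L_Q)^2\le2h_Q^2+2d(y)^2$.

If $Q$ meets $E_c$, then $3Q$ contains a ball of radius $\operatorname{side}Q$ centered in $E_c$. Thus $\mu(3Q)\ge c\,r_Q/(4\sqrt n)$. Testing $\beta_2$ with the line $L_Q$ now gives

$$\beta_2^2(\mu,3Q)\operatorname{diam}Q\le\frac{h_Q^2}{r_Q}+\frac{4\sqrt n}{c}\int_{3Q}\Big(\frac{d(y)}{r_Q}\Big)^2d\mu(y).\tag{4}$$

A point $y$ lies in at most $4^n$ cubes $3Q$ of each size. By (3), only sizes with $r_Q\ge2d(y)$ occur. Summing a geometric series,

$$\sum_{Q\in\mathcal Q:\ y\in3Q}\Big(\frac{d(y)}{r_Q}\Big)^2\le4^n,\tag{5}$$

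and the sum is empty if $d(y)>2\sqrt n$.

Integrate $\tilde J_2$ term by term, noting that cubes of measure zero contribute nothing. By (4), (5) and Lemma 2,

$$\int_{E_c}\tilde J_2(\mu,x)\,d\mu(x)\le\sum_{\substack{Q\in\mathcal Q\\Q\cap E_c\ne\emptyset}}\beta_2^2(\mu,3Q)\operatorname{diam}Q\le C_n\ell+\frac{4^{n+1}\sqrt n}{c}\,\mu\{d\le2\sqrt n\}.$$

The set $\{d\le2\sqrt n\}$ is compact, so the right side is finite. This proves Theorem A. ∎

## 3. Supplement: Hilbert space

In this section $\Gamma=f([0,\ell])$ is a curve in a separable real Hilbert space, and

$$h(x,R)=\inf_L\ \sup_{y\in\Gamma\cap B(x,R)}\operatorname{dist}(y,L).$$

A set is *$t$-separated* if its mutual distances are at least $t$. The next theorem is known [S, BM, K]; only the proof is new.

**Theorem B.** *Let $A\ge1$, and let $X_k\subset\Gamma$ be $2^{-k}$-separated for each $k\in\mathbb Z$. Then*

$$\sum_k\sum_{x\in X_k}2^k\,h(x,A2^{-k})^2\le C_A\ell.$$

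*Proof.* **Reductions.** It suffices to bound finitely many terms. The projections $P_n$ onto the first $n$ coordinates are 1-Lipschitz and converge to the identity uniformly on the compact set $\Gamma$. We have

$$h_\Gamma(x,R)\le h_{P_n\Gamma}(P_nx,R)+\max_{y\in\Gamma}|y-P_ny|.$$

For large $n$, distinct points of each relevant $X_k$ have images at least $2^{-k-1}$ apart. After shifting $k$ and doubling $A$, it therefore suffices to work in $\mathbb R^n$ with constants independent of $n$.

If $2^{-k}>\operatorname{diam}\Gamma$, then $\#X_k\le1$ and $h\le\operatorname{diam}\Gamma$. These terms sum to at most $2\operatorname{diam}\Gamma\le2\ell$.

For the other $k$, put $r=2^{-k}/16$ and $R=A2^{-k}$. For $x\in X_k$, define

$$S_{x,k}=\{H:\ \text{there are }p,q\in\Gamma\cap H\text{ with }|p-x|\le4r\text{ and }r\le|p-q|\le2R\}.$$

**One ball.** Let $\delta=(r\,m(S_{x,k}))^{1/2}$, and let $L$ be the line through the endpoints of an $r$-arc at $x$. By Lemma 1,

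$$\operatorname{dist}(y,L)\le C_A\delta\qquad\text{for all }y\in\Gamma\text{ with }3r\le|y-x|\le R.\tag{6}$$

Now let $y\in\Gamma\cap B(x,3r)$. Take an $r$-arc from $a$ to $a'$, where $|a-x|=6r$. Then $3r\le|y-a|\le9r$, and every hyperplane that meets both this arc and an $r$-arc at $y$ lies in $S_{x,k}$. By Lemma 1, $y$ is within $C\delta$ of its orthogonal projection $(1-\tau)a+\tau a'$ on the line $aa'$. Here $|\tau|\le9$, and (6) applies to both $a$ and $a'$. So $\operatorname{dist}(y,L)\le(C+19C_A)\delta$.

Thus $2^kh(x,R)^2\le C_A'\,m(S_{x,k})$.

**Counting.** Let $F=\Gamma\cap H$ be finite. Take increasing maximal $2^{-k-5}$-separated subsets $F_k$ of $F$. Fix $j$ with $2^j>192A$, so that points of $F_{k-j}$ are more than $6R$ apart.

Fix $k$. For each $x\in X_k$ with $H\in S_{x,k}$, move $p$ and $q$ by less than $r/2$ to points $p_x,q_x\in F_k$. Then $|p_x-x|<5r$ and $0<|p_x-q_x|\le3R$. The points $p_x$ are distinct, because $X_k$ is $16r$-separated.

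So at most $\#(F_k\setminus F_{k-j})$ of these $x$ have $p_x\notin F_{k-j}$. For the remaining $x$, the separation of $F_{k-j}$ forces the points $q_x$ to be distinct and to lie outside $F_{k-j}$. Hence $H$ belongs to at most

$$2\sum_k\#(F_k\setminus F_{k-j})\le2j\,\#F$$

of the sets $S_{x,k}$. Now apply (1). ∎

Badger and Schul asked for a version of Theorem A in Hilbert space [BS15, Problem 3.4]. Naples [N] gave one for pointwise doubling measures, together with its converse, using balls centered on nets. With balls centered at $x$, the necessary condition holds without doubling.

**Corollary C.** *Let $\mu$ be a 1-rectifiable Borel measure on a separable Hilbert space, finite on bounded sets. Then for $\mu$-a.e. $x$,*

$$\sum_{k\ge0}\beta_2^2\big(\mu,B(x,3\cdot2^{-k})\big)\,\frac{2^{-k}}{\mu(B(x,2^{-k}))}<\infty.$$

*Proof.* Fix a curve $\Gamma$ with $\operatorname{diam}\Gamma\ge2$, and define $E_c$ and $d$ as in Step 3. Estimate (2) still holds, by the covering lemma in the compact space $\Gamma$. So it suffices to treat $x\in E_c$.

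Write $t=2^{-k}$, and let $Z_k$ be a maximal $t/2$-separated subset of $E_c$. For $z\in Z_k$ and $x\in E_c\cap B(z,t/2)$, the argument for (4) and the bound $\beta_2\le1$ give

$$t\,\beta_2^2(\mu,B(x,3t))\le w_{z,k}:=\min\Big\{t,\ \frac{h(z,8t)^2}{t}+\frac1c\int_{B(z,4t)}\Big(\frac{d(y)}t\Big)^2d\mu(y)\Big\}.$$

Also $B(z,t/2)\subset B(x,t)$. So on $E_c$ the series is at most

$$\sum_{k\ge0}\sum_{z\in Z_k}w_{z,k}\,\frac{\mathbf 1_{B(z,t/2)}}{\mu(B(z,t/2))},$$

whose integral is $\sum w_{z,k}$. We show that this sum is finite.

By Theorem B, $\sum h(z,8t)^2/t<\infty$. This handles the terms with $h(z,8t)\ge t/8$, for which $w_{z,k}\le t\le64\,h(z,8t)^2/t$.

The remaining balls $B(z,4t)$ of a given size have bounded overlap. Indeed, if $y$ lies in one of them, then all $z'\in Z_k$ with $y\in B(z',4t)$ lie in $B(z,8t)$, and so within $t/8$ of one line. Their projections to that line are $t/4$-separated, so there are at most 65 of them.

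Finally, $d\le4t$ on $B(z,4t)$. As in (5), the integrals over the remaining balls sum to at most $C\mu\{d\le4\}<\infty$. ∎

## References

[BLZ] M. Badger, S. Li and S. Zimmerman, *Identifying 1-rectifiable measures in Carnot groups*, Anal. Geom. Metr. Spaces 11 (2023); arXiv:2109.06753.

[BM] M. Badger and S. McCurdy, *Subsets of rectifiable curves in Banach spaces I, II*, arXiv:2002.11878 and arXiv:2208.10288.

[BS15] M. Badger and R. Schul, *Multiscale analysis of 1-rectifiable measures: necessary conditions*, Math. Ann. 361 (2015), 1055–1072; arXiv:1307.0804.

[BS17] M. Badger and R. Schul, *Multiscale analysis of 1-rectifiable measures II: characterizations*, Anal. Geom. Metr. Spaces 5 (2017), 1–39; arXiv:1602.03823.

[Bi] C. J. Bishop, *The traveling salesman theorem for Jordan curves*, Adv. Math. 404 (2022), 108443.

[BP] C. J. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

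[GW] M. X. Goemans and D. P. Williamson, *Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming*, J. ACM 42 (1995), 1115–1145.

[J] P. W. Jones, *Rectifiable sets and the traveling salesman problem*, Invent. Math. 102 (1990), 1–15.

[K] J. Krandel, *The traveling salesman theorem for Jordan curves in Hilbert space*, arXiv:2107.07017.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[N] L. Naples, *Rectifiability of pointwise doubling measures in Hilbert space*, arXiv:2002.07570.

[O] K. Okikiolu, *Characterization of subsets of rectifiable curves in $\mathbb R^n$*, J. London Math. Soc. (2) 46 (1992), 336–348.

[S] R. Schul, *Subsets of rectifiable curves in Hilbert space: the analyst's TSP*, J. Anal. Math. 103 (2007), 331–375.
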